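# Multi-bubble solutions of the Finsler $N$-Liouville equation and the sharpness of mass quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solutions of $-Q_Nu=\lambda Ve^u$ that blow up at several points, for the $N$-Laplacian and the Finsler $N$-Laplacian in every dimension. The blow-up points are critical points of a $C^1$ renormalized energy. Conversely, every topologically nontrivial critical set of this energy produces solutions for all small $\lambda$. On every domain with nontrivial homology we obtain solutions with any number of bubbles. We also show that every limit measure allowed by the quantization theorem occurs. For the $N$-Laplacian, every multiple of the bubble mass occurs at a single point even when $V\equiv1$. The proofs use neither the linearized equation at a bubble nor the classification of bubbles.

## 1. Introduction

Let $N\ge2$. Let $F$ be a norm on $\mathbb R^N$ that is $C^2$ away from $0$ and satisfies the usual ellipticity condition $D^2(F^2)>0$ there. Write
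$$Qu=\operatorname{div}\big(F^{N-1}(\nabla u)\nabla F(\nabla u)\big).$$
Let $F^0$ be the dual norm, $B_r(x)=\{F^0(\cdot-x)<r\}$ and $\kappa=|B_1|$. Throughout,
$$q=\frac N{N-1},\qquad \gamma=Nq,\qquad c=N\kappa\gamma^{N-1},\qquad \Gamma=-\gamma\log F^0 .$$
Then $-Q\Gamma=c\,\delta_0$, and $c$ is the mass of one bubble. For the planar Laplacian, $c=8\pi$.

### 1.1 Previous results

Suppose that $-Qu_n=V_ne^{u_n}$, that $0\le V_n\to V$ uniformly, that $\int e^{u_n}\le C$, and that $u_n$ blows up. Then, along a subsequence,
$$V_ne^{u_n}\rightharpoonup c\sum_j k_j\delta_{a_j},\qquad k_j\in\mathbb N,\quad V(a_j)>0. \tag{1.1}$$
This is due to Li–Shafrir [LS] for the Laplacian, Esposito–Lucia [EL1] for the $N$-Laplacian, and Huang–Li–Ye–Zhou [HLYZ] for general $F$. If $\nabla V_n$ and the boundary oscillation of $u_n$ are bounded, then $k_j=1$ [Li, WX, EM, XG]. Under these hypotheses Esposito–Lucia [EL2] recently obtained the pointwise profile for the $N$-Laplacian.

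For the planar Laplacian one also knows which blow-up actually occurs.

- Blow-up points of the Dirichlet problem are critical points of the Kirchhoff–Routh function [NS, MW].
- Nondegenerate or stable critical points produce solutions [BP, EGP, dKM].
- Multiply connected domains carry solutions with any number of bubbles [dKM].
- All multiplicities $k_j$ occur with $V_n\equiv1$ [Che].

These constructions rely on complex analysis, or on superposition of Green functions and Lyapunov–Schmidt reduction. For $Q$ there is no superposition, and for $N>2$ the linearized operator degenerates wherever $\nabla u=0$.

The strongest quasilinear existence results I know concern the Euclidean mean field equation at masses outside $c\mathbb N$. They are the existence theorem of Esposito–Morlando [EM] and the degree formulas of [ATW, AHWZ]. A jump of that degree forces some blow-up sequence of total mass $mc$ when $\chi(\Omega)\notin\{0,\dots,m-1\}$. It does not locate the bubbles, and there is no jump for a solid torus, or for a spherical shell when $m\ge3$.

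This paper proves quasilinear versions of the four results listed above. To my knowledge they are new already for the $N$-Laplacian with $N\ge3$.

### 1.2 Results

Let $\Omega$ be a smooth bounded connected domain, $0<V\in C^1(\overline\Omega)$ and $g\in C^{1,\alpha}(\overline\Omega)$. Consider
$$-Qu=\lambda Ve^u\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{$P_\lambda$}$$
Let $\mathcal C_m$ be the set of $m$-tuples $\xi$ of distinct points of $\Omega$. For $\xi\in\mathcal C_m$ there is a unique *Green function* $G_\xi$ that is $Q$-harmonic in $\Omega\setminus\{\xi_1,\dots,\xi_m\}$, equals $g$ on $\partial\Omega$, and satisfies
$$G_\xi(x)=\Gamma(x-\xi_i)+h_i(\xi)+o(1)\quad\text{as }x\to\xi_i \tag{1.2}$$
for some numbers $h_i(\xi)$ (see Section 2). Define the *renormalized energy* $\mathcal W$ by
$$\mathcal W_0(\xi)=\frac1N\Big[\int_{\{G_\xi<T\}}F(\nabla G_\xi)^N-mcT\Big]-\frac cq\sum_ih_i(\xi),\qquad \mathcal W(\xi)=\mathcal W_0(\xi)-c\sum_i\log V(\xi_i).$$
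The bracket is independent of large $T$ and vanishes when $g=0$. We will show that $\mathcal W$ is $C^1$.

**Definition.** Let $\mathcal U\subset\mathcal C_m$ be open, $\phi\in C^1(\mathcal U)$ and $a<b$. Put $A^t=\{\xi\in\mathcal U:\phi\le0,\ \mathcal W\le t\}$. The set $K=A^b\cap\{\mathcal W\ge a\}$ is an *essential block* if:

- **(B1)** $K$ is compact.
- **(B2)** At each point of $K$ where $\phi=0$ or $\mathcal W=a$, there is a vector $Y$ with $d\mathcal W(Y)<0$ and, if $\phi=0$, also $d\phi(Y)<0$.
- **(B3)** For some $b'\in(a,b)$ and some coefficient field, the map $H_*(A^{b'},A^a)\to H_*(A^b,A^a)$ is nonzero.

This is a form of the condition that the homological Conley index be nonzero. If $\mathcal U\Subset\mathcal C_m$ and $\inf_{\mathcal U}\mathcal W<\min_{\partial\mathcal U}\mathcal W$, then $\mathcal U$ contains an essential block: take $\phi=-1$ and $a<\inf_{\mathcal U}\mathcal W<b'<b<\min_{\partial\mathcal U}\mathcal W$. Other examples are the Gromoll–Meyer neighbourhoods of an isolated critical point with a nonzero critical group [Cha], such as a nondegenerate saddle.

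**Theorem 1.** *The function $\mathcal W$ is of class $C^1$, and the following hold.*

*(a) Let $\lambda_n\to0$ and let $u_n$ solve $(P_{\lambda_n})$. Suppose $\lambda_nVe^{u_n}$ converges weakly on $\overline\Omega$ to a finite nonzero measure that does not charge $\partial\Omega$. Then, for some $m$ and some critical point $\xi\in\mathcal C_m$ of $\mathcal W$,*
$$\lambda_nVe^{u_n}\rightharpoonup c\sum_{i=1}^m\delta_{\xi_i},\qquad u_n\to G_\xi\ \text{ in }C^1_{\rm loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_m\}). \tag{1.3}$$

*(b) Let $K$ be an essential block. Then $(P_\lambda)$ has a solution $u_\lambda$ for every small $\lambda>0$, such that every sequence $\lambda_n\to0$ has a subsequence satisfying (1.3) with a critical point $\xi\in K$.*

*(c) A configuration $\xi$ is critical for $\mathcal W$ if and only if (1.3) holds for some $\lambda_n\to0$ and some solutions with coefficients $V_n\to V$ in $C^1(\overline\Omega)$.*

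**Theorem 2.** *Let $g=0$ and $\widetilde H_*(\Omega;\mathbb Z)\ne0$. For every $m\ge1$ and every small $\lambda>0$, problem $(P_\lambda)$ has a solution that blows up at exactly $m$ points, in the sense of Theorem 1(b). In particular, the number of solutions tends to infinity as $\lambda\to0$. For $m=1$ no topological assumption is needed.*

**Theorem 3.** *(a) Let $0\le V\in C(\overline\Omega)$. Every nonzero finite sum of the form (1.1), with $a_j\in\Omega$, is the limit of $V_ne^{u_n}$ for some solutions of $-Qu_n=V_ne^{u_n}$ with $0<V_n\to V$ uniformly and $\int_\Omega e^{u_n}\le C$.*

*(b) Suppose $F$ is invariant under $O(2)$ acting on the first two coordinates, as it is for the $N$-Laplacian. For every $m\ge1$ there are solutions of $-Qu_n=e^{u_n}$ in the Euclidean unit ball with $e^{u_n}\rightharpoonup mc\,\delta_0$ and $\int e^{u_n}\to mc$.*

*In both cases $u_n\to-\infty$ locally uniformly away from the atoms.*

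Part (a) is the exact converse of (1.1). Part (b) shows that the boundary oscillation hypothesis in the single-bubble theorems of [EM, EL2] cannot be removed in any dimension, even for a constant coefficient. I do not know whether (b) holds for norms without symmetry.

### 1.3 Method

We make the positions $\xi$ and the mass parameters $s$ of the bubbles independent variables, and couple them to $u$ in a penalized functional $I(u,\xi,s)$. This functional is coercive in $u$, and $\partial_uI=0$ is again a Liouville equation. Pohozaev identities determine $\partial_{(\xi,s)}I$ asymptotically at *every* solution of $\partial_uI=0$ with $I$ bounded above. So we never need such solutions to be unique or nondegenerate. At a full critical point the penalization drops out of the equation exactly.

The truncation of the nonlinearity follows del Pino–Felmer [dPF]. Avoiding nondegeneracy is in the spirit of Byeon–Jeanjean [BJ], and the renormalized energy is modelled on [BBH].

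## 2. Green functions and the renormalized energy

### 2.1 Standard tools

Put $H=F^N/N$, $\mathcal A=\nabla H$, $E(u)=\int H(\nabla u)$ and $\mathcal X=g+W_0^{1,N}(\Omega)$. The eigenvalues of $D^2H(p)$ are comparable to $|p|^{N-2}$, so
$$H(p')\ge H(p)+\mathcal A(p)\cdot(p'-p)+c_0|p'-p|^N \tag{2.1}$$
for some $c_0>0$. We use freely the comparison principle, the local $L^\infty$ and Harnack estimates [Se], and the interior and boundary $C^{1,\alpha}$ estimates for bounded solutions with bounded right-hand side [To, Lie]. We may and do assume that $g$ is $Q$-harmonic in $\Omega$.

**The Moser–Trudinger inequality.** By [Mo] and convex symmetrization [AFTL],
$$\int_\omega\exp\big(N(N\kappa)^{1/(N-1)}|v|^q\big)\le C|\omega|$$
whenever $v\in W_0^{1,N}(\omega)$ and $\int F(\nabla v)^N\le1$. By Young's inequality, there is a smallest constant $C_*<\infty$ such that
$$c\log\Big(\frac{\kappa}{|\omega|}\int_\omega e^v\Big)\le E(v)+C_* \tag{2.2}$$
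for all bounded open $\omega$ and all $v\in W_0^{1,N}(\omega)$. By symmetrization and scaling, $C_*$ is approached by functions of $F^0$ on $\omega=B_1$.

**The Brezis–Merle estimate** (cf. [BM]). Let $-Qu=f\ge0$ in $\omega$, and let $v\le u$ be the $Q$-harmonic function with the same boundary values. Testing with $\min(u-v,T)$ and then using Moser's inequality gives
$$\int_\omega|\nabla\min(u-v,T)|^N\le CT\|f\|_1,\qquad |\{u-v>T\}|\le C|\omega|\exp\Big(-\frac{T}{C\|f\|_1^{1/(N-1)}}\Big). \tag{2.3}$$
Taking $\omega=\Omega$, we see that $\|f\|_1$ controls the norms of $u\in\mathcal X$ in $L^N$ and in $W^{1,1}$. The same holds for Green functions, with $mc$ in place of $\|f\|_1$.

**The Pohozaev identity.** For a $C^1$ vector field $X$ put
$$S_u(X)=\int H(\nabla u)\operatorname{div}X-\nabla u\cdot DX\,\mathcal A(\nabla u).$$
By homogeneity, *the integrand vanishes wherever $DX$ is a multiple of the identity*. For compactly supported $X$, $S_u(X)$ is the derivative of $E(u\circ(\mathrm{id}+tX)^{-1})$ at $t=0$. A $C^1$ solution of $-Qu=f\in L^\infty$ minimizes $E(v)-\int fv$ under compactly supported perturbations. Hence
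$$S_u(X)=-\int f\,X\cdot\nabla u\qquad\text{for }X\in C_c^1. \tag{2.4}$$

### 2.2 Green functions

The Euclidean case of the next lemma is due to Serrin and to Kichenassamy–Véron [KV].

**Lemma 2.1.** *Let $u$ be $Q$-harmonic and bounded below in $B_R\setminus\{0\}$. There are $\tau\ge0$ and $h\in\mathbb R$ such that $u-\tau\Gamma\to h$ and $|x||\nabla(u-\tau\Gamma)|\to0$ as $x\to0$. For $\rho<R$, the values of $u-\tau\Gamma$ in $B_\rho$ lie between its extrema on $\partial B_\rho$. Moreover $-Qu=c\tau^{N-1}\delta_0$, and*
$$S_u(\eta x)=Nc\,\tau^N \tag{2.5}$$
*for every $\eta\in C_c^1(B_R)$ equal to $1$ near $0$.*

*Proof.* Let $M(t)$ and $\mu(t)$ be the maximum and minimum of $u$ on $\{\Gamma=t\}$. Comparison with affine functions of $\Gamma$ shows that $M$ is convex and $\mu$ is concave. Being bounded below, $\mu$ is nondecreasing, with bounded slope for large $t$. Harnack's inequality for $u-\mu(t-1)$ on $\{t-1<\Gamma<t+1\}$ then bounds $M(t)-\mu(t)$.

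So $M$ and $\mu$ have a common asymptotic slope $\tau\ge0$. The function $\mu-\tau t$ is nondecreasing, and $M-\tau t$ is nonincreasing with a finite limit $h$. This proves the assertion about $B_\rho$.

Let $v$ be a $C^1_{\rm loc}(\mathbb R^N\setminus\{0\})$ limit of $u(\rho x)+\tau\gamma\log\rho$ as $\rho\to0$. Then $v-\tau\Gamma$ has maximum $h$ on every Wulff sphere centred at $0$. If $\tau>0$, it solves a locally uniformly elliptic linear equation in divergence form, because $\nabla\Gamma\ne0$. The strong maximum principle gives $v=\tau\Gamma+h$. If $\tau=0$, Harnack's inequality gives the same conclusion. The asymptotics follow, and so does the value of $-Qu$.

By (2.4), $S_u(\eta x)$ does not depend on $\eta$. Shrinking the support reduces (2.5) to the case $u=\tau\Gamma$, $\eta=\eta(F^0)$. Since $\mathcal A(\nabla\Gamma)=-\gamma^{N-1}x/F^0(x)^N$, the integrand is then $-q^{-1}(\tau\gamma)^N\eta'(F^0)(F^0)^{1-N}$. Its integral is $q^{-1}N\kappa(\tau\gamma)^N=Nc\tau^N$. ∎

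**Lemma 2.2.** *Let $u_n$ be Green functions or elements of $\mathcal X$, with $-Qu_n=\nu_n\ge0$ of bounded mass. Suppose $\nu_n\to0$ locally uniformly in $\overline\Omega\setminus\mathcal P$, where $\mathcal P\subset\Omega$ is finite. Then a subsequence converges in $C^1_{\rm loc}(\overline\Omega\setminus\mathcal P)$ to a $Q$-harmonic function $G\ge\min g$. Along it, $\nu_n\rightharpoonup c\sum_{z\in\mathcal P}\tau_z^{N-1}\delta_z$, where $\tau_z$ is the coefficient of $G$ at $z$ given by Lemma 2.1.*

*Proof.* We have $u_n\ge\min g$, and $u_n$ is bounded in $L^N$ by (2.3). The local estimates give the convergence. To find the mass at $z$, test the equation with a cutoff equal to $1$ near $z$. ∎

Taking $\nu_n=c|B_{1/n}|^{-1}\sum_i\mathbf 1_{B_{1/n}(\xi_i)}$ proves that $G_\xi$ exists. If $G$ and $G'$ are two Green functions with the same poles, comparison gives $G'-\min g\le(1+\varepsilon)(G-\min g)$ for all $\varepsilon>0$. Hence $G_\xi$ is unique.

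By Lemma 2.2 and uniqueness, $G_\xi$ depends continuously on $\xi$ in $C^1$ away from the poles. The assertion about $B_\rho$ in Lemma 2.1 then shows that $h_i$ is continuous and that (1.2) is locally uniform in $\xi$.

### 2.3 The derivative of $\mathcal W_0$

Let $\mathcal V_\xi$ be the class of functions $v$ that are locally Lipschitz on $\overline\Omega$ away from the $\xi_i$, equal $g$ on $\partial\Omega$, and near each $\xi_i$ are $Q$-harmonic of the form $\Gamma(\cdot-\xi_i)+h_i(v)+o(1)$. For large $T_1,\dots,T_m$, let $v^{\mathbf T}$ be obtained by replacing $v$ with $\min(v,T_i)$ near $\xi_i$. The flux through each high level surface around $\xi_i$ is $c$. By the coarea formula,
$$E(v^{\mathbf T})=E_0(v)+\frac cN\sum_iT_i \tag{2.6}$$
with $E_0(v)$ independent of $\mathbf T$. Put $\mathcal R(v)=E_0(v)-\frac cq\sum_ih_i(v)$, so that $\mathcal W_0(\xi)=\mathcal R(G_\xi)$.

**Proposition 2.3.** *We have $\mathcal W_0(\xi)=\min_{\mathcal V_\xi}\mathcal R$ and $\mathcal W_0\in C^1(\mathcal C_m)$. If $X\in C^1(\overline\Omega;\mathbb R^N)$ and $DX=\sigma_i\,\mathrm{Id}$ near $\xi_i$ for constants $\sigma_i$, then*
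$$\sum_i\partial_i\mathcal W_0(\xi)\cdot X(\xi_i)=S_{G_\xi}(X)-Nc\sum_i\sigma_i+(N-1)\int_{\partial\Omega}H(\nabla G_\xi)\,X\cdot\nu . \tag{2.7}$$

*Proof.* Let $v\in\mathcal V_\xi$, $G=G_\xi$, $\Delta_i=h_i(v)-h_i(G)$ and $T_i=T+\Delta_i$. For large $T$, the measure $-Q\min(G,T)$ is positive and is carried by $\{G=T\}$, with mass $c$ near each $\xi_i$. On that part of its support, $v^{\mathbf T}-\min(G,T)=\Delta_i+o(1)$ as $T\to\infty$. By convexity,
$$E(v^{\mathbf T})\ge E(\min(G,T))+c\sum_i\Delta_i+o(1).$$
With (2.6) and $\frac1N+\frac1q=1$, this gives $\mathcal R(v)\ge\mathcal R(G)$.

Fix $\xi^0$ and cutoffs $\eta_i\in C_c^\infty(\Omega)$ with disjoint supports and $\eta_i=1$ near $\xi_i^0$. For $\xi,\xi'$ near $\xi^0$ put $X=\sum_i(\xi_i'-\xi_i)\eta_i$. The function $G_\xi\circ(\mathrm{id}+X)^{-1}$ belongs to $\mathcal V_{\xi'}$ and has the same constants $h_i$ as $G_\xi$. Therefore
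$$\mathcal W_0(\xi')\le\mathcal W_0(\xi)+S_{G_\xi}(X)+C|\xi'-\xi|^2 .$$
Here $S_{G_\xi}(X)$ is linear in $\xi'-\xi$, with coefficients continuous in $\xi$. Exchanging $\xi$ and $\xi'$ shows that $\mathcal W_0$ is $C^1$. Together with (2.4), it proves (2.7) for compactly supported fields that are constant near the poles.

The terms $\sigma_i$ come from (2.5). For the boundary term, multiply $X$ by cutoffs of the distance to $\partial\Omega$ and pass to the limit. When $g=0$, the gradient $\nabla G_\xi$ is normal to $\partial\Omega$, and the limit is the stated integral. ∎

*Convention.* Formula (2.7) is asserted, and used, only when $X$ has compact support in $\Omega$ or $g=0$.

## 3. Three energy lemmas

In this section and the next, $\xi$ ranges over a neighbourhood of a compact set $K\subset\mathcal C_m$. We fix $d>0$ so small that the balls $B_{3d}(\xi_i)$ are disjoint and contained in $\Omega$.

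**Lemma 3.1.** *There is a constant $C_d$, depending only on $d,m,F,\Omega$, such that for all $u\in\mathcal X$,*
$$E(u)-c\sum_i\log\int_{B_d(\xi_i)}e^u\ \ge\ E(g)-c\sum_i\sup_{B_{2d}(\xi_i)}g-C_d .$$

*Proof.* By density we may assume $u$ is Lipschitz. Let $t_i$ be the minimum over $\rho\in[d,2d]$ of $\max_{\partial B_\rho(\xi_i)}u$, attained at $\rho_i$. Put $v=\min(u,t_i)$ in $B_{\rho_i}(\xi_i)$ and $v=u$ elsewhere. Applying (2.2) to $(u-t_i)_+$ on $B_{\rho_i}(\xi_i)$, we see that the left side is at least $E(v)-c\sum t_i-C_d$.

On every sphere $\partial B_\rho(\xi_i)$ with $d\le\rho\le2d$, the maximum of $v$ is at least $t_i$. Apply Morrey's inequality on these $(N-1)$-dimensional spheres, integrate in $\rho$, and use Poincaré's inequality in $\Omega$. This gives
$$t_i-\sup_{B_{2d}(\xi_i)}g\le C_d\|\nabla(v-g)\|_N .$$
By (2.1), $E(v)\ge E(g)+c_0\|\nabla(v-g)\|_N^N$. Young's inequality finishes the proof. ∎

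**Lemma 3.2.** *Let $\lambda_n\to0$ and let $u_n\in\mathcal X$ solve*
$$-Qu_n=\lambda_nw_ne^{u_n}+f_n,$$
*where $0\le w_n\to w$ in $C^1(\overline\Omega)$ and $0\le f_n\to0$ uniformly. Suppose $\lambda_ne^{u_n}\mathbf 1_{\{w_n>0\}}\rightharpoonup\mu$ on $\overline\Omega$, with $\mu$ finite, $\mu(\partial\Omega)=0$ and $w\mu\ne0$.*

*Then $w\mu=c\sum_{j=1}^k\delta_{y_j}$ for some $k$ and $y\in\mathcal C_k$, and $u_n\to G_y$ in $C^1_{\rm loc}$ on $\overline\Omega$ away from the $y_j$. Moreover*
$$\partial_j\mathcal W_0(y)=c\,\nabla\log w(y_j), \tag{3.1}$$
*and, for small $\rho>0$,*
$$\liminf_n\Big[E(u_n)-c\sum_j\log\int_{B_\rho(y_j)}e^{u_n}\Big]\ge\mathcal W_0(y)-kC_* . \tag{3.2}$$

*Proof.* Choose $\varepsilon_0>0$ such that (2.3) bounds $e^{u-v}$ in $L^2$ whenever $\|f\|_1\le2\varepsilon_0$. Let $\mathcal P=\{y_1,\dots,y_k\}\subset\Omega$ be the set of atoms of $w\mu$ of mass at least $\varepsilon_0$.

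For $x\in\overline\Omega\setminus\mathcal P$, let $v_n$ be the $Q$-harmonic replacement of $u_n$ in $\Omega\cap B_R(x)$, with $R$ small. Since $\min g\le v_n\le u_n$, the $v_n$ are bounded in $L^N$, hence uniformly near $x$. So $e^{u_n}$ is bounded in $L^2$ near $x$, and $u_n$ is uniformly bounded near $x$. Thus $\mu$ is carried by $\mathcal P$, and Lemma 2.2 applies. It gives a limit $G$ with $w(y_j)\mu(\{y_j\})=c\tau_j^{N-1}>0$.

Let $X\in C^1_c(\Omega;\mathbb R^N)$ be such that $DX$ is a multiple of the identity near each $y_j$. By (2.4) and the $W^{1,1}$ bound,
$$S_{u_n}(X)=\lambda_n\int e^{u_n}\operatorname{div}(w_nX)+o(1).$$
The integrand on the left vanishes near $\mathcal P$, and $\nabla w_n=0$ at interior zeros of $w_n$. Hence
$$S_G(X)=\int\operatorname{div}(wX)\,d\mu .$$
Take $X=(x-y_j)\eta$, with $\eta$ a cutoff near $y_j$. By (2.5), $Nc\tau_j^N=Nc\tau_j^{N-1}$. So $\tau_j=1$ and $G=G_y$. Taking $X$ constant near the poles and using (2.7) gives (3.1).

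To prove (3.2), fix a large $T$ and put $\omega_{j,n}=\{u_n>T\}\cap B_\rho(y_j)$. For large $n$, (2.2) gives
$$E(u_n)\ge E(\min(u_n,T))+\sum_j\Big[c\log\int_{\omega_{j,n}}e^{u_n}-cT-c\log\frac{|\omega_{j,n}|}\kappa-C_*\Big].$$
Since $\int_{B_\rho(y_j)}e^{u_n}\to\infty$, replacing $\omega_{j,n}$ by $B_\rho(y_j)$ in the integral costs $o(1)$. By Fatou's lemma and (2.6),
$$\liminf_n E(\min(u_n,T))\ge E_0(G_y)+kcT/N.$$
By (1.2), $\limsup_n\log(|\omega_{j,n}|/\kappa)\le(h_j(y)-T)/q+o(1)$ as $T\to\infty$. The terms linear in $T$ cancel, and (3.2) follows. ∎

Taking $w_n=V$ or $w_n=V_n$ proves **Theorem 1(a)** and the "if" part of **Theorem 1(c)**.

For $0<r<d$, let $\chi$ be a smooth nonincreasing function of $F^0(x)/r$, with a fixed profile, equal to $1$ on $B_{r/2}$ and supported in $B_r$. Thus $0\le\chi\le1$ and $x\cdot\nabla\chi(x)\le0$. Put $\chi_i=\chi(\cdot-\xi_i)$ and
$$M_i=\lambda\int\chi_iVe^u,\qquad \ell_i=\log\frac{M_i}c,\qquad \Phi(u,\xi)=E(u)-c\sum_i\log\int\chi_iVe^u+mC_* .$$

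**Lemma 3.3.** *Fix $r$ and $\varepsilon>0$. For small $\lambda$ there are functions $U_p\in\mathcal X$, depending continuously on $p=(\xi,s)\in K\times\{s\in\mathbb R^m:|s|\le1\}$, such that, uniformly as $\lambda\to0$,*
$$\ell_i(U_p,\xi)=s_i+o(1),\qquad \Phi(U_p,\xi)\le\mathcal W(\xi)+\varepsilon+o(1).$$

*Proof.* Choose a function $v\in W_0^{1,N}(B_1)$ of $F^0$, extended by zero, with $E(v)-c\log\int_{B_1}e^v\le-C_*+\varepsilon/m$. Put $\Lambda=\int_{B_1}e^v+(N-1)\kappa$. Define $\delta_i>0$ and $T_i$ by
$$\lambda V(\xi_i)e^{h_i(\xi)}\Lambda\,\delta_i^{-q}=ce^{s_i},\qquad T_i=\min_{\partial B_{\delta_i}(\xi_i)}G_\xi=-\gamma\log\delta_i+h_i(\xi)+o(1).$$
Set
$$U_p=G_\xi^{\mathbf T}+\sum_iv\Big(\frac{\cdot-\xi_i}{\delta_i}\Big).$$
This depends continuously on $p$ in $W^{1,N}$.

We have $G_\xi^{\mathbf T}=T_i$ on $B_{\delta_i}(\xi_i)$, and $G_\xi^{\mathbf T}=G_\xi+o(1)$ outside these balls. Since $\gamma-N=q$, (1.2) gives
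$$\int\chi_iVe^{U_p}=(1+o(1))\,V(\xi_i)e^{h_i(\xi)}\Lambda\,\delta_i^{-q}.$$
The term $(N-1)\kappa$ in $\Lambda$ is the contribution from outside $B_{\delta_i}(\xi_i)$. This proves the first claim.

By (2.6), $E(U_p)=E_0(G_\xi)+\frac cN\sum T_i+mE(v)$. Hence
$$\Phi(U_p,\xi)=\mathcal W(\xi)+m\big(E(v)-c\log\Lambda+C_*\big)+o(1),$$
which proves the second claim. ∎

## 4. The reduction

### 4.1 The penalized functional

Let $\psi(t)=c(1+t-e^t)$ for $|t|\le1/10$, extended affinely to a $C^1$ function on $\mathbb R$. Then $\psi\le\psi(0)=0$, $|\psi'|\le c/4$, and $t\psi'(t)<0$ for $t\ne0$. Put
$$\zeta(t)=\frac c2\sqrt{t^2+r^2},\qquad \beta_i=\frac\lambda{M_i}\int(x-\xi_i)\chi_iVe^u,\qquad \chi_0=1-\sum_{i=1}^m\chi_i .$$
Choose $P_\lambda\in C^1(\mathbb R)$ with $P_\lambda(t)=\lambda e^t$ for $t\le\frac12\log\frac1\lambda$ and $0\le P_\lambda,P_\lambda'\le2\sqrt\lambda$ everywhere. For $u\in\mathcal X$ and $p=(\xi,s)$ define
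$$I(u,p)=\Phi(u,\xi)+\sum_{i=1}^m\Big[\psi(\ell_i)+\zeta(\ell_i-s_i)+\frac{|\beta_i|^2}{2r^{3/2}}\Big]-\int_\Omega\chi_0VP_\lambda(u),$$
$$\Psi(p)=\mathcal W(\xi)+\sum_{i=1}^m\psi(s_i).$$
By the Moser–Trudinger inequality, $I$ is $C^1$, and $I-E$ is weakly continuous with compact derivative.

**Proposition 4.1.** *Fix $K$, $b\in\mathbb R$ and $\varepsilon>0$. If $r$ is small enough, and then $\lambda$ is small enough, the following hold for all $p\in K\times\{|s|\le1\}$.*

1. *$I(U_p,p)\le\Psi(p)+\varepsilon$ for a continuous family $U_p$.*
2. *$I(u,p)\ge\Psi(p)-\varepsilon$ for all $u\in\mathcal X$.*
3. *If $I(u,p)\le b$ and $\partial_uI=0$, then $|\partial_pI-\nabla\Psi(p)|\le\varepsilon$.*
4. *If in addition $\partial_pI=0$, then $u$ solves $(P_\lambda)$, and $\lambda Ve^u$ is within $\varepsilon$ of $c\sum\delta_{\xi_i}$ in the bounded Lipschitz distance.*

*Moreover, the set $\{I\le b\}$ over these $p$ is bounded, and every sequence in it with $\partial_uI\to0$ has a convergent subsequence.*

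*Proof.* Since $|\beta_i|\le Cr$ and $\zeta(0)=cr/2$, assertion 1 follows from Lemma 3.3, applied with $\varepsilon/2$. We may increase $b$ so that $b\ge\max\Psi+\varepsilon$.

*Step 1: bounds.* We have $\psi(\ell)+\zeta(\ell-s)\ge\psi(s)+\frac c4|\ell-s|$. Therefore
$$I\ge\Phi+\sum_i\psi(s_i)+\frac c4\sum_i|\ell_i-s_i|-C\sqrt\lambda. \tag{4.1}$$
Lemma 3.1 gives $\Phi\ge-C$. So on $\{I\le b\}$, both $\Phi$ and the $\ell_i$ are bounded independently of $\lambda$.

The ratios $R_i=\int_{B_d(\xi_i)}e^u\big/\int\chi_iVe^u$ are at least $1/\max V$. By Lemma 3.1 they satisfy $c\sum\log R_i\le\Phi+C$. Hence, on $\{I\le b\}$,
$$C^{-1}\le M_i\le C,\qquad \lambda\int_{B_d(\xi_i)}e^u\le C,\qquad E(u)\le mc\log\frac1\lambda+C. \tag{4.2}$$
For fixed $\lambda$ this gives boundedness. The compactness assertion follows from (2.1) and the compactness of the derivative of $I-E$. Also, $I(\cdot,p)$ attains its minimum, which is at most $b$. So it suffices to prove assertion 2 at points where $I\le b$ and $\partial_uI=0$.

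*Step 2: the equation $\partial_uI=0$.* It reads
$$-Qu=\lambda we^u+\chi_0VP_\lambda'(u),\qquad w=\sum_{i=1}^m\frac{\chi_iV}{M_i}\Big[\rho_i-r^{-3/2}\beta_i\cdot(x-\xi_i-\beta_i)\Big], \tag{4.3}$$
where
$$\rho_i=c-\psi'(\ell_i)-\zeta'(\ell_i-s_i)\in[c/4,\,7c/4].$$
On the support of $\chi_i$ the bracket equals $\rho_i+O(\sqrt r)$. So $w\ge0$ for small $r$. By the definition of $\beta_i$,
$$\lambda\int_{B_r(\xi_i)}we^u=\rho_i .$$

Fix such an $r$, and take any sequence of solutions of (4.3) with $I\le b$ and $\lambda\to0$. Pass to a subsequence along which $\xi,s,\ell_i,\beta_i,\rho_i$ converge, and denote the limits by bars. Then $w$ converges in $C^1$. By (4.2), Lemma 3.2 applies along a further subsequence.

The only multiple of $c$ in $[c/4,7c/4]$ is $c$. Hence $\bar\rho_i=c$, there is exactly one blow-up point $y_i$ in each $B_r(\bar\xi_i)$, and there are no others. Since $u$ is bounded away from these points, $\bar\beta_i=y_i-\bar\xi_i$. Also $\chi(\bar\beta_i)>0$, and (3.1) becomes
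$$\partial_i\mathcal W(y)=c\,\nabla\log\chi(\bar\beta_i)-r^{-3/2}\bar\beta_i .$$
Take the scalar product with $\bar\beta_i$ and use $x\cdot\nabla\chi\le0$. This gives $|\bar\beta_i|\le Cr^{3/2}$. The constant is independent of $r$, because $y$ stays in a fixed compact subset of $\mathcal C_m$. For small $r$ we conclude that
$$y_i\in B_{r/4}(\bar\xi_i),\qquad \partial_i\mathcal W(y)=-r^{-3/2}\bar\beta_i. \tag{4.4}$$
In particular, $u$ is uniformly bounded on the supports of $\chi_0$ and of $\nabla\chi_i$. On these sets, $P_\lambda(u)=P_\lambda'(u)=\lambda e^u$ for small $\lambda$.

*Step 3: assertions 2 and 3.* For small $\rho$ we have $\int\chi_iVe^u=(V(y_i)+o(1))\int_{B_\rho(y_i)}e^u$. So (3.2) and (4.1) give
$$\liminf I\ge\mathcal W(y)+\sum_i\psi(\bar s_i).$$
Direct differentiation, using the end of Step 2, gives
$$\partial_{\xi_i}I=\Big(\frac{\rho_i}{M_i}-1\Big)\lambda\int Ve^u\nabla\chi_i-r^{-3/2}\big(\mathrm{Id}+O(\lambda)\big)\beta_i,\qquad \partial_{s_i}I=-\zeta'(\ell_i-s_i). \tag{4.5}$$
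Here $O(\lambda)$ is a matrix, coming from the terms of $\partial_{\xi_i}\beta_i$ that contain $\nabla\chi_i$.

By (4.4), $\partial_{\xi_i}I\to\partial_i\mathcal W(y)$. Since $\bar\rho_i=c$, we have $\partial_{s_i}I\to\psi'(\bar\ell_i)$. In particular $|\zeta'(\bar\ell_i-\bar s_i)|\le c/4$, which implies $|\bar\ell_i-\bar s_i|\le r$.

Thus $\partial_pI\to\nabla\Psi(y,\bar\ell)$, where $(y,\bar\ell)$ is within $Cr$ of $\bar p$. By uniform continuity of $\mathcal W$ and $\nabla\Psi$, the limiting errors in assertions 2 and 3 are at most $\varepsilon/2$ once $r$ is small. This choice of $r$ does not depend on the sequence. Since the sequence was arbitrary, both assertions hold for all small $\lambda$.

*Step 4: assertion 4.* Suppose also that $\partial_pI=0$ along the sequence. Then $\zeta'(\ell_i-s_i)=0$, so $\psi'(\ell_i)=c-\rho_i\to0$ and $\ell_i\to0$. For small $\lambda$ we therefore have the exact identity
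$$\rho_i=c-\psi'(\ell_i)=ce^{\ell_i}=M_i .$$
Now (4.5) gives $(\mathrm{Id}+O(\lambda))\beta_i=0$, so $\beta_i=0$. Hence $w=(1-\chi_0)V$, and (4.3) is exactly $-Qu=\lambda Ve^u$. Finally, $\lambda Ve^u\rightharpoonup c\sum\delta_{y_i}$ with $|y-\bar\xi|\le Cr$. ∎

### 4.2 Proof of Theorem 1(b)

Let $K$ be an essential block. Choose $\sigma\in(0,1)$ such that $\sum\psi(s_i)>-(b-b')/2$ on $D=\{|s|\le\sigma\}$. Let $\Sigma$ be the compact subset of $K\times D$ where $\phi=0$, $\mathcal W=a$ or $|s|=\sigma$.

There is a smooth bounded vector field $Y(p)$ such that, on $\Sigma$:

- $d\Psi(Y)<0$;
- $d\phi(Y)<0$ where $\phi=0$;
- $d\mathcal W(Y)<0$ where $\mathcal W=a$;
- $d|s|^2(Y)>0$ where $|s|=\sigma$.

Indeed, at a given point take $s$ as the $s$-component. As the $\xi$-component take the vector from (B2) where (B2) applies, and zero otherwise. Then use a partition of unity.

Choose $\varepsilon<(b-b')/4$ with $d\Psi(Y)<-\varepsilon|Y|$ on $\Sigma$, and take $r$ and $\lambda$ as in Proposition 4.1. We claim that $I$ has a critical point in
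$$Z=\{(u,p):\ p\in K\times D,\ I(u,p)\le b'+\varepsilon\}.$$
Suppose it has none.

*A descent field.* The set $Z_0=Z\cap\{\partial_uI=0\}$ is compact, and $\partial_pI\ne0$ on it. By assertion 3, $\partial_pI\cdot Y<0$ at the points of $Z_0$ with $p\in\Sigma$, and hence at those with $p$ near $\Sigma$. Interpolate between $Y$ near $\Sigma$ and a locally Lipschitz approximation of $-\partial_pI$ elsewhere. This gives a bounded locally Lipschitz field $\widetilde Y(u,p)$ and a number $\delta>0$ such that
$$\widetilde Y=Y\ \text{ for }p\in\Sigma,\qquad \partial_pI\cdot\widetilde Y\le-2\delta\ \text{ on }Z_0 .$$

On the closed set $Z_1=Z\cap\{\partial_pI\cdot\widetilde Y\ge-\delta\}$, the compactness assertion gives $\|\partial_uI\|\ge\delta'>0$. A partition of unity yields a locally Lipschitz field $\Xi(u,p)\in W_0^{1,N}(\Omega)$ of norm at most $1$, with $\partial_uI[\Xi]\le0$ everywhere and $\partial_uI[\Xi]\le-\delta'/2$ on $Z_1$. Since $\partial_pI$ is bounded on $Z$, for large $L$ the field $(L\Xi,\widetilde Y)$ decreases $I$ at rate at least $\delta$ on $Z$.

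*The deformation.* For $p\in(K\cap A^{b'})\times D$, follow this field from $(U_p,p)$, which lies in $Z$ by assertion 1. By assertion 2, along the trajectory
$$\mathcal W\le I+\varepsilon-\sum_i\psi(s_i)<b .$$
The trajectory cannot cross $\{\phi=0\}$, because $d\phi(Y)<0$ there. It has bounded speed, and $I$ is bounded below on $Z$. So it reaches $\{\mathcal W=a\}\cup\{|s|=\sigma\}$ in finite time. It does so transversally, so the first hitting time is continuous in $p$.

Project the stopped trajectories to the $p$-variable, and keep $A^a\times D$ fixed. This deforms the inclusion of pairs
$$(A^{b'},A^a)\times(D,\partial D)\hookrightarrow(A^b,A^a)\times(D,\partial D)$$
into a map with values in $(A^a\times D)\cup(A^b\times\partial D)$. So the inclusion is zero in homology. But taking the product with $(D,\partial D)$ only shifts the degree. This contradicts (B3), and the claim follows.

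By assertion 4, for every small $\varepsilon$ and all $\lambda<\lambda(\varepsilon)$ there is a solution of $(P_\lambda)$ with $\lambda Ve^u$ within $\varepsilon$ of $c\sum\delta_{\xi_i}$ for some $\xi\in K$. Let $\varepsilon\to0$ slowly as $\lambda\to0$, and apply Theorem 1(a). ∎

**Remark 4.2 (symmetry).** Let $\mathcal G$ be a finite group of orthogonal maps that preserve $F,\Omega,V,g$, and let it also act on $\{1,\dots,m\}$. Theorem 1(b) remains true for essential blocks of the restriction of $\mathcal W$ to
$$\mathcal C_m^{\mathcal G}=\{\xi\in\mathcal C_m:\ \xi_{Ri}=R\xi_i\text{ for all }R\in\mathcal G\text{ and all }i\}.$$
Indeed, $I$ is invariant and $p\mapsto U_p$ is equivariant. So the deformation argument can be run on the invariant triples $(u,\xi,s)$. By averaging over $\mathcal G$, a critical point of the restriction of $I$ is a critical point of $I$.

### 4.3 Proofs of Theorems 1(c) and 3(a)

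Fix any $\xi\in\mathcal C_m$. For small $r$ put
$$\mathcal U_r=\prod_iB_r(\xi_i),\qquad \eta_r=c^{-1}\operatorname{osc}_{\mathcal U_r}\mathcal W+r^2,\qquad V_r=V\exp\Big(\eta_r\sum_{i=1}^m\chi_i\Big).$$
The renormalized energy for $V_r$ equals $\mathcal W(y)-c\eta_r\sum_i\chi(y_i-\xi_i)$ on $\overline{\mathcal U_r}$. It is smaller at $y=\xi$ than anywhere on $\partial\mathcal U_r$. So $\mathcal U_r$ contains an essential block, and Theorem 1(b) gives solutions with coefficient $V_r$ that concentrate in $\mathcal U_r$.

We always have $\eta_r=O(r)$, so $V_r\to V$ uniformly. If $\nabla\mathcal W(\xi)=0$, then $\eta_r=o(r)$, so $V_r\to V$ in $C^1$. A diagonal sequence completes the proof of Theorem 1(c).

For Theorem 3(a), take $g=0$ and $m=\sum k_j$. Approximate $V$ uniformly by positive $C^1$ functions. Choose $\xi^n\in\mathcal C_m$ with exactly $k_j$ components tending to $a_j$. Apply the preceding construction to the $n$-th coefficient and $\xi^n$, with $r_n$ and then $\lambda_n$ sufficiently small. Then $u_n=u_{\lambda_n}+\log\lambda_n$ has the required properties, and $\int e^{u_n}\to c\sum k_j/V(a_j)$. ∎

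## 5. Domains with nontrivial homology

We first study $\mathcal W$ near collisions and near the boundary.

**Lemma 5.1.** *Let $\xi^n\in\mathcal C_m$ converge in $\Omega^m$, with exactly $k\ge2$ components tending to $z$, and let $z_n\to z$. Put $Y_i^n=\xi_i^n-z_n$ for these components and $Y_i^n=0$ for the others. Then*
$$d\mathcal W(\xi^n)Y^n\to Nc(k^q-k)>0 .$$

*Proof.* By Lemma 2.2, subsequential limits of $G_{\xi^n}$ have coefficient $\tau=k^{1/(N-1)}$ at $z$. Apply (2.7) with $X=(x-z_n)\eta$, where $\eta$ is a fixed cutoff near $z$, and use (2.5). The contribution of $V$ tends to zero because $Y^n\to0$. ∎

In the rest of this section $g=0$. Let $d_\Omega$ be a smooth positive function on $\Omega$ that equals the distance to $\partial\Omega$ near $\partial\Omega$. The function
$$\Theta(\xi)=\log\Big(\sum_id_\Omega(\xi_i)^{-1}+\sum_{i<j}|\xi_i-\xi_j|^{-1}\Big)$$
has compact sublevel sets in $\mathcal C_m$.

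**Lemma 5.2.** *There are a compact set $K_0\subset\mathcal C_m$ and $C_0>0$ such that at each $\xi\notin K_0$ some vector $Y$ satisfies $d\mathcal W(Y)=-1$ and $|d\Theta(Y)|\le C_0$.*

*Proof.* We first show that, uniformly in $\xi$,
$$|\nabla G_\xi(x)|\le\frac{C}{\min_i|x-\xi_i|}\qquad\text{on }\overline\Omega. \tag{5.1}$$
Extend $G_\xi$ by zero. Let $R=\min(R_0,\frac13\min_i|x-\xi_i|)$, where $4R_0$ is less than the diameter of every component of $\mathbb R^N\setminus\Omega$. Let $[t_1,t_2]$ be the range of $G_\xi$ on the closed Euclidean ball of radius $R$ about $x$.

By the maximum and minimum principles, the range on each concentric sphere of radius in $(R,2R)$ contains $[t_1,t_2]$. Here we use that such a sphere meets $\mathbb R^N\setminus\Omega$ whenever its ball does. The truncation of $G_\xi$ to $[t_1,t_2]$ has energy $mc(t_2-t_1)/N$. Morrey's inequality on these spheres therefore gives $(t_2-t_1)^N\le C(t_2-t_1)$. So the oscillation is bounded, and the rescaled $C^{1,\alpha}$ estimates give (5.1).

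Now let $\xi^n$ leave every compact subset of $\mathcal C_m$. It suffices to find, along a subsequence, vectors $Y^n$ such that $d\Theta(Y^n)$ is bounded and $d\mathcal W(Y^n)$ has a nonzero limit. If the points stay away from $\partial\Omega$, Lemma 5.1 provides them.

Otherwise we may assume $d_n=\min_id_\Omega(\xi_i^n)\to0$. Let $z_n\in\partial\Omega$ be nearest to a pole that realizes this minimum. Along a subsequence, choose $\rho_n$ with $\rho_n/d_n\to\infty$ so slowly that $\rho_n^2/d_n\to0$ and each ratio $|\xi_i^n-z_n|/\rho_n$ tends to $0$ or $\infty$. Let $k\ge1$ be the number of ratios tending to $0$. Put
$$X_n=(x-z_n)\,\eta(|x-z_n|/\rho_n),\qquad Y_i^n=X_n(\xi_i^n),$$
where $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.

The fields $X_n$ are uniformly Lipschitz, and $|\nabla d_\Omega\cdot X_n|\le d_\Omega+C\rho_n^2$. Hence $d\Theta(Y^n)$ is bounded. By (5.1), the boundary term in (2.7) is $O(\rho_n^2/d_n)$, which tends to $0$.

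Along a subsequence, $G_{\xi^n}(z_n+\rho_nx)$ converges locally in $C^1$ to a $Q$-harmonic function $v$ on a half-space. It vanishes on the boundary away from $0$ and satisfies $|\nabla v|\le C/|x|$. So $v$ is bounded. Testing with $\theta^Nv$ gives
$$\int\theta^N|\nabla v|^N\le C\int|\nabla\theta|^N\qquad\text{for }0\le\theta\in C_c^\infty(\mathbb R^N\setminus\{0\}).$$
Logarithmic cutoffs show that $v=0$.

The integrand of $S_{G_{\xi^n}}(X_n)$ is supported in $\rho_n\le|x-z_n|\le2\rho_n$. By rescaling and dominated convergence, $S_{G_{\xi^n}}(X_n)\to0$. Thus (2.7) gives $d\mathcal W(Y^n)\to-Nck\ne0$. ∎

**Lemma 5.3.** *(i) For each $\delta>0$, $\mathcal W$ is bounded below on the configurations whose mutual distances are at least $\delta$.*

*(ii) If the points stay in a compact subset of $\Omega$ and two of them collide, then $\mathcal W\to-\infty$.*

*Proof.* Here $\mathcal W_0=-\frac cq\sum h_i$. The comparison argument used for uniqueness shows that $G_\xi$, and hence each $h_i$, increases when the domain is enlarged or poles are added.

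For (i), compare with a ball containing $\overline\Omega$. There the configurations in question lie in a compact set.

For (ii), first let $m=2$. By Lemma 5.1, $t\partial_t\mathcal W_0(z,z+te)\to Nc(2^q-2)>0$ as $t\to0$, uniformly for $|e|=1$ and $z$ in a compact set. Hence $h_1+h_2\to\infty$. For general $m$, compare with the Green function of the colliding pair and with the one-pole Green functions of the other points. ∎

**Proof of Theorem 2.** Fix levels $a<b$ with $a<\min_{K_0}\mathcal W$. Take $\mathcal U=\mathcal C_m$ and
$$\phi=\Theta+2C_0\mathcal W-R .$$
On the resulting set $K$ we have $\Theta\le R-2C_0a$, so (B1) holds. For large $R$, the points of $K$ with $\phi=0$ or $\mathcal W=a$ lie outside $K_0$. There the vector of Lemma 5.2 satisfies $d\phi(Y)\le-C_0$, so (B2) holds.

It remains to choose $a,b',b$ so that (B3) holds for large $R$. If $m=1$, take $a<\inf\mathcal W$, which is possible by Lemma 5.3(i), and use the class of a point.

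In general, let $k\ge1$ be the largest integer with $H^k(\overline\Omega;\mathbb Z)\ne0$. Choose a class in this group that is nonzero modulo some prime $\ell$. Cohomology above degree $k$ vanishes with all coefficients. By obstruction theory, the class is therefore the pullback of the generator under a continuous map $f:\overline\Omega\to S^k$. So there is a $k$-cycle $z$ with coefficients in $\mathbb F_\ell$, supported in a compact set $\Omega'\subset\Omega$, with $f_*[z]\ne0$.

Choose distinct points $e_1,\dots,e_m\in S^k$. Put $\mathbf e=(e_1,\dots,e_m)$ and $\mathbf f=f\times\dots\times f$. The fibres $f^{-1}(e_i)$ are compact and disjoint. By Lemma 5.3(i), we can choose $a<\min_{K_0}\mathcal W$ such that $\mathbf f\ne\mathbf e$ on $\{\mathcal W\le a\}$. Also $\mathbf f\ne\mathbf e$ on the collision set $\Delta=\Omega^m\setminus\mathcal C_m$.

By Lemma 5.3(ii), the sets $\mathcal C_m$ and $\Delta\cup\{\mathcal W<a\}$ induce an open cover of $(\Omega')^m$. After subdivision, the product cycle $z\times\dots\times z$ splits as $z'+z''$, with $z'$ supported in the first set and $z''$ in the second. Choose $b'>a$ above the maximum of $\mathcal W$ on the support of $z'$, put $b=b'+1$, and take $R$ large. Then $z'$ is a relative cycle of $(A^{b'},A^a)$.

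The map $\mathbf f$ sends $(A^b,A^a)$ to $\big((S^k)^m,(S^k)^m\setminus\{\mathbf e\}\big)$. Since $\mathbf f_*z''$ avoids $\mathbf e$, the image of $[z']$ is the image of $f_*[z]\times\dots\times f_*[z]$. This is a nonzero multiple of the local orientation class at $\mathbf e$. So (B3) holds, and Theorem 1(b) applies. ∎

## 6. Multiple bubbles at one point with constant coefficient

We prove Theorem 3(b). For $m=1$ use the standard bubbles, so let $m\ge2$. Let $\Omega$ be the Euclidean unit ball and $V=1$. The idea is to balance the mutual attraction of $m$ nearby bubbles by large boundary data.

Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{N-2}$. Let $\mathcal G$ be generated by the dihedral group $D_m$ acting on $x'$ and by $x''\mapsto-x''$. It preserves $F$, because $F$ is even and $O(2)$-invariant. Let it act on the indices as on the vertices of a regular $m$-gon. Then $\mathcal C_m^{\mathcal G}$ consists of the configurations
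$$\xi_j(t)=t\Big(\cos\frac{2\pi j}m,\ \sin\frac{2\pi j}m,\ 0\Big),\qquad 0<|t|<1 .$$

**The boundary data.** Let $g_0(x')$ solve $\operatorname{div}(|\nabla g_0|^{N-2}\nabla g_0)=0$ in the planar disc of radius $2$, with boundary values $\cos m\vartheta$. It is nonconstant and $D_m$-invariant. As a function of $x$ it is $Q$-harmonic, because $F(p',0)$ is a multiple of $|p'|$.

The critical points of a nonconstant planar $p$-harmonic function are isolated [Ma]. By symmetry, $\partial_2g_0=0$ on the $x_1$-axis. Hence $t\mapsto g_0(t,0)$ is strictly monotone on some interval $(0,t_0)$ with $t_0<1$. Changing the sign of $g_0$ if necessary, we assume it is increasing.

Let $w_L(t)=\mathcal W(\xi(t))$ be the renormalized energy for the boundary data $g=Lg_0$. We claim that for each fixed $t$,
$$w_L(t)=E(Lg_0)-mcL\,g_0(t,0)+o(L)\qquad\text{as }L\to\infty. \tag{6.1}$$

*Lower bound.* For fixed $L$, apply Lemma 3.1 to the test functions of Lemma 3.3. This gives
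$$w_L(t)\ge E(Lg_0)-mcL\,g_0(t,0)-CLd-C_d$$
for every small $d$, with $C$ and $C_d$ independent of $L$. Let $L\to\infty$ and then $d\to0$.

*Upper bound.* Define $v\in\mathcal V_{\xi(t)}$ to be $Lg_0$ outside the balls $B_{2/L}(\xi_j)$, and
$$v=Lg_0(t,0)+\Gamma\big(L(x-\xi_j)\big)\quad\text{in }B_{1/L}(\xi_j).$$
In the annuli, interpolate with gradient $O(L)$. Then
$$h_j(v)=Lg_0(t,0)-\gamma\log L,\qquad E_0(v)=E(Lg_0)-\frac{mc}NLg_0(t,0)+O(1).$$
By Proposition 2.3, $w_L(t)\le\mathcal R(v)=E(Lg_0)-mcLg_0(t,0)+O(\log L)$. This proves (6.1).

**The block.** Fix $\varepsilon\in(0,t_0)$. By (6.1), we can fix $L$ with $w_L(\varepsilon)<w_L(\varepsilon/2)$. For this $L$, Lemma 5.1 gives $tw_L'(t)\to Nc(m^q-m)>0$ as $t\to0$. So $w_L(t)\to-\infty$.

By Sard's theorem for $C^1$ functions of one variable, $w_L$ has a regular value $a$ strictly between $w_L(\varepsilon)$ and $w_L(\varepsilon/2)$. Take $\mathcal U=(0,\varepsilon)$, $\phi=-1$ and $b>b'>\sup_{\mathcal U}w_L$. The set $\{t\in\mathcal U:w_L\ge a\}$ is compact, and (B2) holds because $a$ is regular. We have $A^{b'}=A^b=\mathcal U$, while $A^a$ has points on both sides of $\varepsilon/2\notin A^a$. Hence $H_1(\mathcal U,A^a)\ne0$, and the block is essential.

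**Conclusion.** By Remark 4.2, there are solutions $u_\lambda$ of $-Qu=\lambda e^u$ that, along a sequence $\lambda\to0$, satisfy (1.3) at some $\xi(t)$ with $0<t<\varepsilon$. The functions $u_\lambda+\log\lambda$ solve $-Qu=e^u$. They tend to $-\infty$ uniformly on $\{2\varepsilon\le|x|\le1\}$, and their total mass tends to $mc$. Letting $\varepsilon\to0$ and taking a diagonal sequence proves Theorem 3(b). ∎
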